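\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Coroll}[theoremalph]{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\sing}{\operatorname{Sing}}

\begin{document}

\title{Stable manifolds for index-$1$ singular dominated splittings\\ via conformal measures}
\author{Claude}
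\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crovisier and Yang have shown that a regular ergodic measure of a $C^2$ vector field has a two-dimensional topologically stable disc at almost every point, provided its support has an index-$1$ singular dominated splitting, has a negative Lyapunov exponent on each periodic orbit, and is not an irrational torus. We give a short proof, which also covers their theorem on compact invariant sets.

The proof yields a stronger conclusion: the one-dimensional bundle is uniformly contracted by the rescaled linear Poincar\'e flow. It consists in following one orbit that is typical for a conformal measure.
\end{abstract}

\section{Introduction}

Let $X$ be a $C^2$ vector field on a closed Riemannian manifold $M$, with flow $(\varphi_t)_{t\in\RR}$. Two orbits may approach each other while being traversed at different speeds, and the following notion allows for this. An embedded $C^1$ disc $V^s(x)$ through a point $x$ is \emph{topologically stable} if $X$ is tangent to it and if each $y\in V^s(x)$ satisfies
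$$d(\varphi_{\theta(t)}(y),\varphi_t(x))\longrightarrow 0\quad\text{as }t\to+\infty$$
for some increasing homeomorphism $\theta$ of $\RR$. Crovisier and Yang~\cite{CY3} obtained such discs for measures that are not assumed to have a negative Lyapunov exponent. The purpose of this paper is to give a short proof of their results.

The hypotheses concern the dynamics transverse to the flow. Let $\sing(X)$ be the set of zeros of $X$; the other points are \emph{regular}. At a regular point put $\cN_x=X(x)^\perp$. The \emph{linear Poincar\'e flow} $\psi_t\colon\cN_x\to\cN_{\varphi_t(x)}$ is $D\varphi_t$ followed by the orthogonal projection, and its \emph{rescaled} version is
$$\psi^*_t=\frac{\|X(x)\|}{\|X(\varphi_t(x))\|}\,\psi_t .$$

\begin{Definition}[\cite{CY3}]\label{d.splitting}
An \emph{index-$1$ singular dominated splitting} on a compact invariant set $\Lambda$ is a $\psi_t$-invariant splitting $\cN=\cN^{cs}\oplus\cN^{cu}$ over $\Lambda^*=\Lambda\setminus\sing(X)$, with $\dim\cN^{cs}=1$, such that:
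\begin{itemize}
\item[--] for some $\tau_0>0$, all unit vectors $v\in\cN^{cs}(x)$, $v'\in\cN^{cu}(x)$, $x\in\Lambda^*$, satisfy $\|\psi_{\tau_0}v\|\le\frac12\|\psi_{\tau_0}v'\|$;
\item[--] at each singularity $\sigma\in\Lambda$, the map $DX(\sigma)$ is invertible, the tangent flow has a dominated splitting $E^{ss}\oplus E^{cu}$ in which $E^{ss}$ is a contracted line, and the strong stable manifold $W^{ss}(\sigma)$ meets $\Lambda$ only at $\sigma$.
\end{itemize}
\end{Definition}

An invariant probability measure is \emph{regular} if it gives no mass to $\sing(X)$. We call an invariant set an \emph{irrational torus} if the flow on it is topologically equivalent to an irrational linear flow on $\mathbb T^2$. Here are the results of~\cite{CY3}, with their original letters.

\begin{theoremalph}\label{t.A}
Let $\mu$ be a regular ergodic measure of a $C^2$ vector field, with support $\Lambda$. Suppose that
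\begin{enumerate}
\item $\Lambda$ has an index-$1$ singular dominated splitting;
\item each periodic orbit in $\Lambda$ has a negative Lyapunov exponent;
\item $\Lambda$ is not an irrational torus.
\end{enumerate}
Then $\mu$-almost every $x$ lies in a two-dimensional topologically stable disc $V^s(x)$ tangent to $\cN^{cs}(x)\oplus\RR X(x)$.
\end{theoremalph}

An irrational torus contains no singularity, so one gets at once:

\begin{Coroll}
The third assumption can be dropped when $\Lambda$ contains a singularity.
\end{Coroll}

\begin{theoremalph}\label{t.C}
Let $\Lambda$ be a compact invariant set of a $C^2$ vector field, with an index-$1$ singular dominated splitting. Suppose that $\Lambda$ is neither a periodic orbit nor an irrational torus, and that each regular ergodic measure whose support is strictly contained in $\Lambda$ has a negative Lyapunov exponent. Then the conclusion of Theorem~\ref{t.A} holds at every $x\in\Lambda^*$.
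\end{theoremalph}

We derive both theorems from the next one. Say that $\cN^{cs}$ is \emph{uniformly contracted} if $\|\psi^*_T|\cN^{cs}(x)\|\le\frac12$ for some $T>0$ and all $x\in\Lambda^*$.

\begin{theoremalph}\label{t.D}
Let $\Lambda$ be a compact invariant set of a $C^2$ vector field which is the $\alpha$-limit set of one of its points. If $\Lambda$ satisfies assumptions 1--3 of Theorem~\ref{t.A}, then $\cN^{cs}$ is uniformly contracted.
\end{theoremalph}

The discs then come from the usual construction of strong stable manifolds. They exist at every regular point of $\Lambda$, vary continuously, and have uniform size after rescaling. So we also recover the more precise Theorems A$'$ and C$'$ of~\cite{CY3}.

\medskip

Statements of the type of Theorem~\ref{t.D} go back to Ma\~n\'e~\cite{Man} for one-dimensional maps and to Pujals and Sambarino~\cite{PS} for surface diffeomorphisms. Three-dimensional flows were treated by Arroyo and Rodriguez Hertz~\cite{ARH} without singularities, and by Crovisier and Yang~\cite{CY1} with singularities. A version for diffeomorphisms in any dimension, due to Crovisier, Pujals and Sambarino, is announced in~\cite[Theorem 4.4]{Cro}. We know of no earlier proof of Theorem~\ref{t.D} for singular flows in dimension larger than three.

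The proof in~\cite{CY3} compactifies the Poincar\'e flow, builds plaque families and rectangles at Pliss times, and classifies the intervals whose backward iterates stay small. We need none of these steps. We reverse time and assume that the one-dimensional bundle is not uniformly expanded. Weighting orbit segments by the derivative along this bundle then produces a conformal measure. Along a typical orbit of this measure, the second-order terms cancel on average. Its return maps are therefore asymptotically affine, and two of them suffice to recognize a torus.

Several ingredients are borrowed. The rescaling is due to Liao~\cite{Liao}, and its nonlinear form is developed in~\cite{GY,CY2}. The cone argument at the singularities is that of~\cite{LGW}, and Lemma~\ref{l.schwartz} is Schwartz's~\cite{Sch}. The measure is conformal in the sense of Patterson and Sullivan~\cite{Sul}; on the circle it is a $1$-automorphic measure of Douady and Yoccoz~\cite{DY}, see also~\cite{NT}. The convergence of return maps to affine maps, and the role of the mean nonlinearity, come from the renormalization of circle maps~\cite{Her,KS,CS}. Finally, the torus of~\cite{CY3} is also obtained from two commuting returns that move points in opposite directions, although they are found and used differently there.

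Beyond textbook facts, we quote only Hurewicz's ergodic theorem (Section~\ref{ss.measure}) and the classification of minimal flows on closed surfaces (Section~\ref{ss.torus}).

\section{Rescaled dynamics with a dominated splitting}\label{s.rescaled}

\noindent{\bf Notations.} We write $x_t=\varphi_t(x)$, and $a\asymp b$ when $a=O(b)$ and $b=O(a)$. Unless otherwise stated, implicit constants depend only on $X$ and $\Lambda$.

\subsection{Flow boxes}

For a regular point $x$ and $v\in T_xM$, let $\chi_x(v)=\exp_x(\|X(x)\|v)$. Let $d^*$ be the distance on the regular set defined by the norm $\|\cdot\|/\|X\|$. Note that $d=O(d^*)$.

\begin{Lemma}\label{l.box}
There are $0<\beta<\beta_0<1/4$ such that the following holds, uniformly in the regular point $x$.
\begin{enumerate}
\item The map $(s,v)\mapsto\varphi_s(\chi_x(v))$, for $v\in\cN_x$ and $|s|,\|v\|<\beta_0$, is a diffeomorphism onto an open set $\cB_x$. It is bi-Lipschitz for $d^*$, and $\cB_x$ contains a $d^*$-ball of fixed radius around $x$.
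\item For $|t|\le1$ and $|s|,\|v\|<\beta$, in the coordinates of $\cB_x$ and $\cB_{x_t}$, the map $\varphi_t$ reads
$$(s,v)\mapsto(s+O(\|v\|),\,P_t(v)),\qquad P_t(0)=0,\quad DP_t(0)=\psi^*_t .$$
The first two derivatives of the maps $P_t$ are bounded and equicontinuous, and $P_t$ depends continuously on $(x,t)$ in the $C^2$ topology.
\end{enumerate}
\end{Lemma}

\begin{proof}
In the chart $\chi_x$, the vector field is $v\mapsto\|X(x)\|^{-1}(\exp_x^*X)(\|X(x)\|v)$. Its value at $0$ is a unit vector orthogonal to $\cN_x$. Its first and second derivatives are those of $\exp_x^*X$, multiplied by $1$ and by $\|X(x)\|$. In orthonormal frames, these fields thus form a relatively compact family for the $C^2$ topology on a ball of fixed radius. On such a ball the norm $\|\cdot\|/\|X\|$ is comparable to the Euclidean one, and for small $|t|$ the changes of chart $\chi_{x_t}^{-1}\circ\chi_x$ are bounded in $C^3$. The inverse function theorem therefore gives both items with uniform constants for small $|t|$. For $|t|\le 1$, compose a bounded number of these maps.
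\end{proof}

The maps $P_t$ form the rescaled Poincar\'e flow, denoted by $P^*_t$ in~\cite{CY3}. We identify the ball of radius $\beta_0$ in $\cN_x$ with its image $\Sigma_x$ under $\chi_x$, and write $\Pi_x\colon\cB_x\to\Sigma_x$ for the projection along the flow.

For $t>1$, the holonomy $P_t$ from $\Sigma_x$ to $\Sigma_{x_t}$ is defined by composition, as long as the iterates remain small. Then $P_t(v)=\varphi_{\theta(t)}(v)$, where the \emph{flight time} $\theta(t)$ is continuous in $(t,v)$ and satisfies
\begin{equation}\label{e.flight}
\theta(t)-\theta(k)=t-k+O(\|P_k(v)\|)\qquad\text{for }k\le t\le k+1 .
\end{equation}

\subsection{Time reversal and weights}

Let $\Lambda$ have an index-$1$ singular dominated splitting, and put $E=\cN^{cs}$, $F=\cN^{cu}$. \emph{From here to the end of Section~\ref{s.hyperbolicity}, we replace $X$ by $-3\tau_0X$.} For $x\in\Lambda^*$ define
$$a_t(x)=\|\psi^*_t|E(x)\|,\qquad S_t(x)=\sum_{k\in\ZZ,\ 0\le k\le t}a_k(x).$$
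Then $a_{s+t}(x)=a_s(x)a_t(x_s)$, and $a_t\asymp1$ for $|t|\le1$. The domination now reads $\|\psi^*_1|F\|\le a_1/8$. Since $\psi^*_{\pm1}$ is bounded, it implies as usual that $E$ and $F$ are continuous on $\Lambda^*$ and that their angle is bounded below. Hence $\|\psi^*_t\|\asymp a_t$ for $t\ge0$.

For $y\in\Lambda\cap\Sigma_x$, both $DP_t(y)$ and $\psi^*_{\theta(t)}|\cN_y$ represent the action of $D\varphi_{\theta(t)}(y)$ on $TM/\RR X$, in norms comparable to the quotient norm of $\|\cdot\|/\|X\|$. Therefore
\begin{equation}\label{e.compare}
\|DP_t(y)\|\asymp a_{\theta(t)}(y).
\end{equation}

The assumptions on the singularities enter only through the next lemma.

\begin{Lemma}\label{l.sing}
For each $R>0$ there is $n\ge1$ such that $a_n\ge R$ at all points of $\Lambda^*$ close enough to $\Lambda\cap\sing(X)$.
\end{Lemma}

\begin{proof}
The singularities in $\Lambda$ are nondegenerate, so there are finitely many. Near one of them, $\sigma$, use coordinates $(z',z'')\in E^{ss}\oplus E^{cu}$. After the time reversal, $E^{ss}$ is expanded and dominates $E^{cu}$.

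Fix $\kappa>0$ and consider the cone $\|z''\|\le\kappa\|z'\|$. For $T$ large and on a small ball around $\sigma$, the map $\varphi_T$ sends points of the cone into the cone and at least doubles their coordinate $\|z'\|$. Suppose that points of $\Lambda^*$ in the cone accumulate on $\sigma$. Their first iterates outside the ball accumulate on a point of $\Lambda\setminus\{\sigma\}$ whose backward iterates tend to $\sigma$ inside the cone. Such a point lies in $W^{ss}(\sigma)$, which is excluded. Since $\kappa$ is arbitrary, $\|z'\|=o(\|z''\|)$ on $\Lambda^*$.

As $DX(\sigma)$ is invertible and preserves $E^{cu}$, every limit $\ell$ of $X(x)/\|X(x)\|$, for $x\to\sigma$ in $\Lambda^*$, belongs to $E^{cu}$. Apply $\psi^*_n$ to the projection on $\cN_x$ of a unit vector of $E^{ss}$. The angle between $E^{ss}$ and $D\varphi_n(\sigma)\ell\in E^{cu}$ is bounded below, so for some $c>0$ independent of $n$,
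$$\liminf_{x\to\sigma}a_n(x)\ \ge\ c\,\frac{\|D\varphi_n|E^{ss}\|}{\|D\varphi_n|E^{cu}\|}.$$
The right-hand side tends to infinity with $n$.
\end{proof}

To orient $E$, we use the double cover $\hL$ of $\Lambda^*$ formed by the pairs $(x,e)$, where $e\in E(x)$ is a unit vector. The flow lifts to $\hL$. We denote a point of $\hL$ by $x$ and its vector by $e(x)$, or just $e$. A vector $v=ue+w$ of $\cN_x$, with $w\in F(x)$, is written $(u,w)$. We measure it with the uniformly equivalent norm
$$|v|=\max(|u|,\|w\|).$$

\subsection{Distortion control}\label{ss.distortion}

Fix $x\in\hL$ and abbreviate $a_k=a_k(x)$, $S_k=S_k(x)$. Given an orbit $v_{k+1}=P_1(v_k)$, with $v_k\in\Sigma_{x_k}$, put $V_k=v_k/a_k=(U_k,W_k)$. Then $V_{k+1}=G_k(V_k)$, where
$$G_k(V)=a_{k+1}^{-1}P_1(a_kV).$$
The linear map $L_k=DG_k(0)$ sends $e$ to $e$ and satisfies $\|L_k|F\|\le1/8$. By Lemma~\ref{l.box},
\begin{equation}\label{e.taylor}
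DG_k(V)=L_k+a_kQ_k(V,\cdot)+o(a_k|V|)\qquad\text{uniformly as }a_k|V|\to0,
\end{equation}
where the bilinear maps $Q_k=D^2P_1(0_{x_k})/a_1(x_k)$ are bounded. The \emph{nonlinearity} $\eta(x)$ is the $u$-coordinate of $Q_0(e,e)$. It is a bounded continuous function on $\hL$, and it changes sign when $e$ is reversed.

Write $G_{m,n}=G_{n-1}\circ\dots\circ G_m$ and $L_{m,n}=DG_{m,n}(0)$. Since $\|L_k\|=1$, the chain rule gives a constant $C$ such that
\begin{equation}\label{e.crude}
\|DG_{0,n}(V_0)-L_{0,n}\|\le\exp\Big(C\sum_{k<n}|v_k|\Big)-1 .
\end{equation}

\begin{Definition}
An open subset of a section $\Sigma_x$ is \emph{shrinking} if all the maps $P_n$, $n\ge0$, are defined on it and converge uniformly to $0$.
\end{Definition}

\begin{Lemma}\label{l.schwartz}
If $S_\infty(x)<\infty$, some neighborhood of $x$ in $\Sigma_x$ is shrinking.
\end{Lemma}

\begin{proof}
On a ball where $|V|S_\infty$ is small, \eqref{e.crude} gives $|G_{0,n}(V)|\le2|V|$ by induction on $n$. Moreover $a_n\to0$.
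\end{proof}

The estimate~\eqref{e.crude} controls $G_{0,n}$ on balls of radius $R/S_n$ only for small $R$. At the following points we can go further.

\begin{Definition}
A point $x\in\hL$ is \emph{neutral}, with \emph{mean nonlinearity} $\bar\eta(x)$, if
$$S_n\to\infty,\qquad \frac{a_n}{S_n}\to0,\qquad \frac1{S_n}\sum_{k=0}^na_k\,\eta(x_k)\to\bar\eta(x).$$
\end{Definition}

At a neutral point, $\max_{k\le n}a_k=o(S_n)$ and $\log S_n=o(n)$. When $\bar\eta\ne0$, the orbit attracts from one side, like a parabolic fixed point.

\begin{Lemma}\label{l.parabolic}
Let $x$ be neutral with $\bar\eta(x)=-2b<0$. For $m$ large, the following subset of $\Sigma_{x_m}$ is shrinking:
$$\big\{a_m\cdot(U,W):\ \|W\|<U<1/(bS_m)\big\}.$$
\end{Lemma}

\begin{proof}
Since $a_n/S_n\to0$, it suffices to prove that $\|W_n\|<U_n<2/(bS_n)$ for all $n\ge m$. Assume this for the indices $m\le k<n$. Below, $o(\cdot)$ refers to $m\to\infty$ and is uniform in $k$, $n$ and the orbit.

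We have $a_kU_k=o(1)$. So $U_{k+1}=(1+o(1))U_k$ and $\|W_{k+1}\|\le\|W_k\|/8+o(U_k)$. This gives $\|W_k\|/U_k\le4^{m-k}+o(1)$ for $m\le k\le n$, and in particular $\|W_n\|<U_n$. Integrating~\eqref{e.taylor}, we get
$$U_{k+1}=U_k+\tfrac12a_kU_k^2\big(\eta(x_k)+O(4^{m-k})+o(1)\big).$$
Take inverses and sum over $k$:
\begin{align*}
\frac1{U_n}&=\frac1{U_m}-\frac12\sum_{k=m}^{n-1}a_k\big(\eta(x_k)+O(4^{m-k})+o(1)\big)\\
&=\frac1{U_m}+b(S_n-S_m)+o(S_n)\ >\ \frac{bS_n}2.\qedhere
\end{align*}
\end{proof}

When $\bar\eta=0$, the holonomies are asymptotically linear at the scale $R/S_N$ for every $R$.

\begin{Lemma}\label{l.linear}
Let $x$ be neutral with $\bar\eta(x)=0$, and let $R,\varepsilon>0$. For $N$ large and all real $0\le s\le t\le N$, the holonomy $P_{t-s}$ from $\Sigma_{x_s}$ to $\Sigma_{x_t}$ is defined on the ball $|v|\le Ra_s/S_N$, and on this ball
$$\|DP_{t-s}(v)-\psi^*_{t-s}\|\le\varepsilon\,a_t/a_s .$$
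\end{Lemma}

\begin{proof}
Put $r=R/S_N$. Then
$$\sum_{k\le N}a_kr=R,\qquad\max_{k\le N}a_kr=o(1).$$
In this proof, constants may depend on $R$, and $o(\cdot)$ refers to $N\to\infty$, uniformly in all other variables. It suffices to treat integer times $m\le n\le N$: in general one composes with two maps $P_{t'}$, $0\le t'\le1$, on balls of radius $o(1)$. So we have to show that
$$DG_{m,n}(V)=L_{m,n}+o(1)\qquad\text{for }|V|\le r.$$
This estimate implies $|G_{m,n}(V)|\le2r$. By induction on $n$, we may thus assume that the orbit of $V_m=V$ satisfies $|V_k|\le2r$ for $m\le k<n$.

Let $Z_k=(Z_k^E,Z_k^F)$ be the image of a unit vector $Z_m$ under $DG_{m,k}(V)$. Since $DG_k(V_k)=L_k+O(a_kr)$, the vectors $Z_k$ are bounded. The contraction of $F$ then gives
$$Z^F_k=L_{m,k}Z_m^F+o(1),\qquad \|W_k\|\le r\,8^{m-k}+o(r).$$
It remains to prove that $Z^E_n=Z^E_m+o(1)$. By~\eqref{e.taylor},
$$Z^E_{k+1}-Z^E_k=a_k\eta(x_k)\,U_kZ^E_k+a_kr\big(O(8^{m-k})+o(1)\big).$$
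The error terms add up to $o(1)$. For the main terms, note that $U_{k+1}-U_k=O(a_kr^2)$ and $Z^E_{k+1}-Z^E_k=O(a_kr)$. Hence the sequence $(U_kZ_k^E)$ has size $O(r)$ and total variation $O(r)$. Since $\bar\eta(x)=0$, all partial sums of $a_k\eta(x_k)$ up to the index $N$ are $o(S_N)$. Summation by parts bounds the sum of the main terms by $O(r)\,o(S_N)=o(1)$.
\end{proof}

\section{Uniform hyperbolicity}\label{s.hyperbolicity}

\noindent{\bf Standing assumptions.} We keep the reversed vector field and the set $\Lambda$ of the previous section, and we suppose that:
\begin{enumerate}
\item[(A1)] $\Lambda$ is the $\omega$-limit set of one of its points, and is not a periodic orbit;
\item[(A2)] $a_n(x)$ grows exponentially at each periodic point $x\in\Lambda^*$;
\item[(A3)] for each $N\ge1$ there is $x\in\Lambda^*$ with $a_N(x)\le2$.
\end{enumerate}

\begin{Theorem}\label{t.torus}
Under (A1), (A2), (A3), the set $\Lambda$ is an irrational torus.
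\end{Theorem}

\noindent{\it Strategy of the proof.}
\begin{itemize}
\item[--] No shrinking set meets $\Lambda$ (Section~\ref{ss.shrinking}). With (A3), this gives a conformal measure whose typical points are neutral (Section~\ref{ss.measure}).
\item[--] Projecting the measure to a line, we find a point with zero mean nonlinearity, around which flow boxes of width $r$ have mass at least $cr$ (Section~\ref{ss.projection}).
\item[--] This point has two commuting return maps that are close to opposite translations along $E$ (Section~\ref{ss.returns}). They force $\Lambda$ to be a minimal surface (Section~\ref{ss.torus}).
\end{itemize}

\subsection{Absence of shrinking sets}\label{ss.shrinking}

Call $y\in\Lambda$ \emph{transitive} if $\omega(y)=\Lambda$. Transitive points form a dense invariant subset of $\Lambda$, so they are dense in each $\Lambda\cap\Sigma_x$.

\begin{Lemma}\label{l.noshrink}
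No shrinking set meets $\Lambda$. Moreover $S_N\to\infty$ uniformly on $\Lambda^*$.
\end{Lemma}

\begin{proof}
If a shrinking subset of $\Sigma_x$ meets $\Lambda$, it contains a closed ball $D$ centered at a transitive point $y$. By~\eqref{e.flight}, all points of $D$ have the same $\omega$-limit set as $x$, and this set is $\omega(y)=\Lambda$. Choose $t_j\to\infty$ such that $P_{t_j}(y)\to y$ in $M$. The sets $P_{t_j}(D)$ converge to $y$, so $\Pi_x\circ P_{t_j}$ maps $D$ into itself for $j$ large. By Brouwer's theorem, $D$ contains a periodic point. Then $\Lambda$ is a periodic orbit, contrary to (A1).

Lemma~\ref{l.schwartz} now shows that the continuous functions $S_N$ increase to infinity at each point of $\Lambda^*$. The divergence is uniform on compact subsets, and Lemma~\ref{l.sing} takes care of the points near the singularities.
\end{proof}

\subsection{The conformal measure}\label{ss.measure}

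\begin{Proposition}
There is a probability measure $\nu$ on $\hL$ such that, for all Borel sets $Y$ and all $n\in\ZZ$,
\begin{equation}\label{e.conformal}
\nu(\varphi_n(Y))=\int_Ya_n\,d\nu .
\end{equation}
\end{Proposition}

\begin{proof}
For each $N$, take $x\in\hL$ with $a_N(x)\le2$ and put
$$\nu_N=\frac1{S_N(x)}\sum_{k=0}^Na_k(x)\,\delta_{x_k}.$$
Fix $n\ge1$ and a bounded function $\phi$. By the cocycle relation, the sums defining $\int a_n\cdot\phi\circ\varphi_n\,d\nu_N$ and $\int\phi\,d\nu_N$ differ only by the terms with $0\le k<n$ or $N<k\le N+n$. The corresponding weights $a_k(x)$ are bounded independently of $N$, while $S_N(x)\to\infty$. So the difference of the two integrals tends to $0$.

In particular $\int a_n\,d\nu_N\to1$. By Lemma~\ref{l.sing}, for each $R$ the singularities have a neighborhood whose $\nu_N$-mass is at most $2/R$ for $N$ large. The sequence $(\nu_N)$ is thus tight on $\hL$. Any limit $\nu$ satisfies $\int a_1\cdot\phi\circ\varphi_1\,d\nu=\int\phi\,d\nu$ for bounded continuous $\phi$, which gives~\eqref{e.conformal}.
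\end{proof}

If the sets $\varphi_n(Y)$, $n\in\ZZ$, are pairwise disjoint, then $\int_YS_\infty\,d\nu\le1$, so $\nu(Y)=0$. That is, $\varphi_1$ and $\varphi_{-1}$ are \emph{conservative} for $\nu$. We can apply the following classical result to both maps; see~\cite{Hur} and~\cite[Sections 1.1, 1.3 and 2.2]{Aar}.

\begin{Theorem}[Recurrence and Hurewicz's ergodic theorem]\label{t.hurewicz}
Let $T$ be an invertible, nonsingular, conservative transformation of a probability space with measure $\nu$, and let $a_k=d(\nu\circ T^k)/d\nu$. Then almost every point of any measurable set returns to it, and $\sum_{k\ge0}a_k=\infty$ almost everywhere. For $\phi\in L^1(\nu)$, the averages
$$\sum_{k=0}^na_k\cdot\phi\circ T^k\Big/\sum_{k=0}^na_k$$
converge almost everywhere to the conditional expectation of $\phi$ with respect to the invariant sets.
\end{Theorem}

\begin{Corollary}\label{c.typical}
For $\nu$, almost every point is neutral, non-periodic, and recurrent under $\varphi_1$. Moreover the backward sums $S_n^-=\sum_{k=0}^na_{-k}$ satisfy $S^-_n\to\infty$ and $S^-_{n+1}/S^-_n\to1$ almost everywhere.
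\end{Corollary}

\begin{proof}
The averages of $\phi=a_1$ are $(S_{n+1}-1)/S_n$. Their limit is at least $1$ and has integral $\int a_1\,d\nu=1$. So $S_{n+1}/S_n\to1$ almost everywhere, that is, $a_n/S_n\to0$. By (A2), this fails at periodic points. The same argument applies to $\varphi_{-1}$. Taking $\phi=\eta$ gives the existence of $\bar\eta$, and recurrence follows by using a countable basis of open sets.
\end{proof}

\subsection{Projection to a line}\label{ss.projection}

This subsection selects the orbit that we will follow.

\begin{Proposition}\label{p.point}
There are $c>0$ and a neutral non-periodic point $x\in\hL$ such that $\bar\eta(x)=0$ and, for all small $r>0$,
$$\nu\{y\in\cB_x:\ |\Pi_x(y)|\le r\}\ge cr .$$
\end{Proposition}

Both properties come from the fact that $E$ is one-dimensional, which we use in the following form.

\begin{Lemma}\label{l.projection}
There are $\rho\in(0,1)$, a Borel set $A\subset\hL$ with $\nu(A)>0$ on which $a_n\le3^n$ for all $n\ge0$, and a Borel map $\pi\colon A\to\RR$ with the following property. Let $x,y\in A$, $\xi=\pi(y)-\pi(x)$ and $n\ge0$. If $|\xi|S_n(x)\le\rho$, then
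$$y_n\in\cB_{x_n},\qquad a_n(y)\asymp a_n(x),\qquad
\Big|\frac{\Pi_{x_n}(y_n)}{a_n(x)}-\xi e\Big|\le\frac{|\xi|}4+4^{-n}.$$
\end{Lemma}

\begin{proof}
We take $\rho$ small; implicit constants do not depend on it. Since $\int a_n\,d\nu=1$, the set $A_0=\{a_n\le3^n\text{ for all }n\ge1\}$ has measure at least $1-\sum_{n\ge1}3^{-n}=1/2$. Fix $z$ in the support of $\nu|_{A_0}$ and consider the arc $\ell(s)=\chi_z(se(z))$, $|s|\le\rho$. Let $A$ be the intersection of $A_0$ with a neighborhood of $z$ of $d^*$-diameter less than $\rho$. We take it so small that, for $y\in A$, the arc $\ell_y=\Pi_y\circ\ell$ is $\rho^2$-close to $s\mapsto se(y)$ in the $C^1$ topology.

\smallskip
\emph{Step 1: definition of $\pi$.} Work along the orbit of $y\in A$. By~\eqref{e.taylor},
\begin{equation}\label{e.onestep}
|G_k(V)-L_kV|\le|V|/8\qquad\text{when }a_k|V|<3\rho .
\end{equation}
So each half-cone $\cC^\pm=\{\pm u>\|w\|\}$ is forward invariant for vectors of norm less than $3\rho$. Let $I^\pm$ be the set of $s$ such that some iterate $P_k(\ell_y(s))$, $k\ge0$, lies in $\cC^\pm$, all earlier ones having norm less than $3\rho$. These two sets are open and disjoint, and $\pm\rho\in I^\pm$. Hence they do not cover $[-\rho,\rho]$. Let $\pi(y)$ be the smallest parameter outside both. The conditions defining $I^\pm$ are open in $(y,s)$, so $\pi$ is lower semicontinuous.

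If $V_{k+1}\notin\cC^+\cup\cC^-$, then~\eqref{e.onestep} gives $|V_{k+1}|=\|W_{k+1}\|\le|V_k|/4$. By induction, for all $k\ge0$,
\begin{equation}\label{e.stable}
|P_k(\ell_y(\pi(y)))|\le2\rho\,4^{-k}a_k(y)\le2\rho\,(3/4)^k .
\end{equation}

\emph{Step 2: iterates of the arc.} Now work along the orbit of $x$. For $s$ between $\pi(x)$ and $\pi(y)$, put $V_k(s)=G_{0,k}(\ell_x(s))$. We claim that for $k\le n$,
$$\partial_sV_k(s)=e+O(\rho),\qquad|V_k(s)|\le2\rho\,4^{-k}+2|\xi| .$$
Indeed, the first estimate implies the second, by~\eqref{e.stable} applied to $x$. The second, for the indices $i<k$, gives $\sum_{i<k}a_i(x)|V_i(s)|\le10\rho$, and then~\eqref{e.crude} gives the first for the index $k$. Integrating in $s$, we obtain
\begin{equation}\label{e.arc}
V_k(\pi(y))=\xi e+O(\rho|\xi|)+O(\rho\,4^{-k}).
\end{equation}

\emph{Step 3: comparison with $y$.} Let $p=\ell(\pi(y))$. Along the orbit of $x$ and along that of $y$, the norms of its iterates up to time $n$ have sum $O(\rho)$. By Lemma~\ref{l.box}, for $k\le n$ the point $p_k$ lies in both $\cB_{x_k}$ and $\cB_{y_k}$, with coordinates $O(\rho)$. By~\eqref{e.stable}, flowing it for a time $O(\rho)$ brings it within $d^*$-distance $O(\rho\,4^{-k}a_k(y))$ of $y_k$. Hence $d^*(x_k,y_k)=O(\rho)$ and
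\begin{equation}\label{e.y}
\Pi_{x_k}(y_k)=a_k(x)V_k(\pi(y))+O(\rho\,4^{-k}a_k(y)).
\end{equation}
These projections form an orbit of the maps $P_1$, and their norms have sum $O(\rho)$. So~\eqref{e.flight}, \eqref{e.compare} and~\eqref{e.crude} give $a_n(y)\asymp a_n(x)$. The last estimate of the lemma now follows from~\eqref{e.arc} and~\eqref{e.y}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.point}]
Let $\bar\nu=\pi_*(\nu|_A)$.

\smallskip
\emph{Step 1: $\bar\nu$ has no atom.} Otherwise, some fiber of $\pi$ contains a recurrent non-periodic point $x$ and an iterate $x_q$, $q\ge1$. Lemma~\ref{l.projection} with $\xi=0$ gives $x_{n+q}\in\cB_{x_n}$ and $|\Pi_{x_n}(x_{n+q})|\le(3/4)^n$ for all $n$. Along a sequence such that $x_n\to x$, we find $x_q=x_s$ for some $|s|\le\beta_0$. So $x$ is periodic, a contradiction.

\smallskip
\emph{Step 2: $\bar\eta=0$ almost everywhere on $A$.} A subset of $\RR$ has only countably many points that are isolated from one side. By Step 1, for almost every $x\in A$ the set $\pi(A)$ accumulates on $\pi(x)$ from both sides. Suppose that such a point is neutral with $\bar\eta(x)<0$. Take $y\in A$ with $\xi=\pi(y)-\pi(x)>0$ small, and $n$ with $2^{-n-1}<\xi\le2^{-n}$. As $\xi\to0$, we have $\xi S_n(x)\to0$ and $4^{-n}=o(\xi)$. By Lemma~\ref{l.projection}, the point $\Pi_{x_n}(y_n)\in\Lambda$ then belongs to the shrinking set of Lemma~\ref{l.parabolic}. This contradicts Lemma~\ref{l.noshrink}. If $\bar\eta(x)>0$, take $\xi<0$ and apply Lemma~\ref{l.parabolic} with $e$ reversed.

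\smallskip
\emph{Step 3: the lower bound.} By the differentiation theorem for measures on $\RR$, the ratio $r/\bar\nu([s-r,s+r])$ has a finite limit as $r\to0$, for $\bar\nu$-almost every $s$. So there are $c'>0$ and $A'\subset A$ with $\nu(A')>0$ such that
$$\nu\{y\in A:\ |\pi(y)-\pi(x')|\le r'\}\ge c'r'\qquad\text{for all }x'\in A'\text{ and }0<r'\le1 .$$
Choose $x\in A'$ satisfying Corollary~\ref{c.typical} and Step 2, and such that the backward averages of $\mathbf 1_{A'}$ in Theorem~\ref{t.hurewicz} have a positive limit. Almost every point of $A'$ will do.

Since $S^-_{n+1}/S^-_n\to1$, the indices $n$ with $\rho/(2r)\le S_n^-(x)\le\rho/r$ carry asymptotically half of the total weight up to the last of them, as $r\to0$. So for $r$ small, one of them satisfies $x'=x_{-n}\in A'$. Put $r'=r/a_n(x')$. Then
$$r'\le r'S_n(x')=rS^-_n(x)\le\rho,$$
so Lemma~\ref{l.projection} applies to $x'$ and to each point of $Y=\{y\in A:|\pi(y)-\pi(x')|\le r'\}$. First, \eqref{e.conformal} gives
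$$\nu(\varphi_n(Y))\asymp a_n(x')\,\nu(Y)\ge c'r .$$
Second, $\varphi_n(Y)\subset\cB_x$, and $|\Pi_x|\le\frac54r+(3/4)^n$ on this set. Since $S_n^-$ grows subexponentially, $(3/4)^n=o(1/S_n^-(x))=o(r)$. So $|\Pi_x|\le2r$ on $\varphi_n(Y)$, and the proposition follows.
\end{proof}

\subsection{Commuting returns}\label{ss.returns}

We fix the point $x$ of Proposition~\ref{p.point}; constants may now depend on it. We again write $a_t=a_t(x)$ and $S_t=S_t(x)$. Since $x$ is not periodic, we have:
\begin{itemize}
\item[$(*)$] If both ends of a nontrivial orbit arc lie in $\Sigma_x$ and tend to $x$, its duration tends to infinity.
\end{itemize}
The cover $\hL$ has two sheets over a small neighborhood of $x$. A \emph{return} is a time $q>0$ such that $x_q$ lies in $\Sigma_x$ and in the sheet of $x$. We denote by $|x_q|>0$ the norm of $x_q$ as a vector of $\cN_x$.

\begin{Lemma}\label{l.return}
For each small $r>0$ there is a return $q$ with $|x_q|\le r$, $a_q=O(1)$ and $S_q=O(1/r)$.
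\end{Lemma}

\begin{proof}
One of the two sheets over $\{y\in\Lambda\cap\cB_x:|\Pi_x(y)|\le r\}$, call it $Y$, has measure at least $cr/2$. Let $n(y)$ be the first return time to $Y$ under $\varphi_1$. We argue as for Kac's formula. The first return map is injective, and the sets $\varphi_k\{y\in Y:n(y)>k\}$, $k\ge0$, are disjoint. So~\eqref{e.conformal} gives
$$\int_Ya_{n(y)}(y)\,d\nu\le\nu(Y),\qquad\int_YS_{n(y)-1}(y)\,d\nu\le1 .$$
Hence some $y\in Y$ satisfies $a_{n(y)}(y)+\nu(Y)S_{n(y)-1}(y)\le2$. Slide this point and its return to $\Sigma_x$. We obtain a point, still called $y$, and a time $\tau\ge1/2$ such that $y,y_\tau\in\Sigma_x$ lie in the same sheet and
$$|y|,|y_\tau|\le r,\qquad a_\tau(y)=O(1),\qquad S_\tau(y)=O(1/r).$$

We transfer this return to $x$. Fix $R$ large and let $N$ be the largest integer with $S_N\le R/r$, so that $S_N\sim R/r$ as $r\to0$. For $r$ small, Lemma~\ref{l.linear} and~\eqref{e.compare} give
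$$|P_t(y)|=O(a_tr)=o(1),\qquad a_{\theta(t)}(y)\asymp a_t\qquad(0\le t\le N),$$
with constants independent of $R$. With~\eqref{e.flight}, this yields $S_{\theta(N)}(y)\asymp R/r$. If $R$ was chosen large enough, then $\tau<\theta(N)$, so $\tau=\theta(t)$ for some $t\in[1/4,N]$.

It follows that $a_t=O(1)$. So $x_t$ is $O(r)$-close to $y_\tau=P_t(y)$, and hence to $x$. The map $DP_t(y)=\psi^*_t+o(a_t)$ sends $e(y)$ to a positive multiple of $e(y_\tau)$, modulo $X$. These two vectors are both close to $e(x)$ or both close to $-e(x)$, so $e(x_t)$ is close to $e(x)$. We get a return $q=t+O(r)$ with $|x_q|=O(r)$, $a_q=O(1)$ and $S_q=O(1/r)$. Finally, replace $r$ by a small fixed multiple of $r$.
\end{proof}

Start with a return $q_0$ such that $|x_{q_0}|$ is small. Given $q_j$, put $r_j=|x_{q_j}|$ and let $q_{j+1}$ be the return given by Lemma~\ref{l.return} for the radius $r_j/100$. By $(*)$ we have $q_j\to\infty$, so $q_{j+1}>q_j$ for infinitely many $j$. We keep only these indices, and abbreviate $q=q_j$, $p=q_{j+1}$, $r=r_j$. As $j\to\infty$,
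\begin{equation}\label{e.scales}
q\to\infty,\quad p-q\to\infty,\quad|x_q|=r,\quad|x_p|\le\frac r{100},\quad a_q,a_p=O(1),\quad S_p=O(1/r).
\end{equation}
Consider the holonomies of $\Sigma_x$ along the orbit arcs $x_{[0,q]}$ and $x_{[q,p]}$:
$$f=\Pi_x\circ P_q,\qquad g=\Pi_x\circ P_{p-q}\circ\Pi_{x_q}.$$
\emph{From now on we read them in the magnified coordinate $v/r$ of $\Sigma_x$.}

\begin{Proposition}\label{p.pair}
After passing to a subsequence and possibly reversing $e$, the maps $f$ and $g$ converge in the $C^1$ topology on bounded sets to
$$(u,w)\mapsto(u+1,w_0)\qquad\text{and}\qquad(u,w)\mapsto(u-b,w_0),$$
where $|b-1|\le1/100$ and $\|w_0\|\le1/100$. On any given bounded set, $f\circ g=g\circ f$ for $j$ large.
\end{Proposition}

\begin{proof}
By~\eqref{e.scales}, Lemma~\ref{l.linear} applies with $N=\lceil p\rceil$ on any bounded set of the magnified coordinate. Together with the domination, it shows that a subsequence of the maps $f$ converges to an affine map
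$$f_\infty(u,w)=(\lambda u+u_0,w_0),\qquad\lambda=\lim a_q,\quad|(u_0,w_0)|=1 .$$
Suppose that $\lambda<1$. For $j$ large, $f$ is then a contraction of a large ball into itself. Its fixed point lies on a periodic orbit, which attracts the transitive points of the ball. This contradicts (A1), so $\lambda\ge1$.

We can therefore apply Lemma~\ref{l.linear} from the time $s=q$ as well. Since $g(f(0))=x_p/r$ is bounded, a subsequence of the maps $g$ converges to
$$g_\infty(u,w)=(\lambda'u-b,w'),\qquad\lambda'=\lim a_p/a_q,$$
and $\lambda'\ge1$ for the same reason.

By~\eqref{e.flight} and because $rS_p=O(1)$, the flight times of $f$ and $g$ on a bounded set are $q+O(1)$ and $p-q+O(1)$. So $f(g(v))$ and $g(f(v))$ are joined by an orbit arc of bounded duration. By $(*)$, they coincide for $j$ large.

In the limit, commutation at $0$ reads
$$(u_0-\lambda b,\ w_0)=(\lambda'u_0-b,\ w'),$$
and this vector has norm at most $1/100$. Hence $w'=w_0$ and $\|w_0\|\le1/100$. So $|u_0|=1$, and we may assume $u_0=1$. Then $b>0$ and $(\lambda-1)b+(\lambda'-1)=0$. This forces $\lambda=\lambda'=1$, and finally $|b-1|\le1/100$.
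\end{proof}

\subsection{Construction of the torus. Proof of Theorem~\ref{t.torus}}\label{ss.torus}

Take $j$ so large that, on the ball of radius $10$, the maps $f$ and $g$ commute and are $1/100$-close to their limits in the $C^1$ topology. Choose a transitive point $z^0\in\Sigma_x$ with $|z^0|<1$, and define
$$z^{n+1}=h_n(z^n),\qquad h_n=\begin{cases}f&\text{if the $u$-coordinate of $z^n$ is }\le0,\\ g&\text{otherwise.}\end{cases}$$
Then $|z^n|\le2$ for all $n$. Let $\Omega_j\subset\Lambda\cap\Sigma_x$ be the set of limit points of this sequence. For fixed $j$, the flight times of $f$ and $g$ are positive and continuous. Since $\Lambda=\omega(z^0)$, we get:
\begin{itemize}
\item[$(**)$] Each point of $\Lambda$ lies on the orbit arc from some $z\in\Omega_j$ to $f(z)$ or to $g(z)$.
\end{itemize}

\begin{Claim}\label{c.minimal}
Every orbit of $\Lambda$ is dense in $\Lambda$. Each $y\in\Lambda$ is the limit of two sequences in $\Lambda\setminus\{y\}$ that arrive from the two opposite directions of $E(y)$.
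\end{Claim}

\begin{proof}
We let $j\to\infty$ in $(**)$. The sets $\Omega_j$ converge to $x$ in $M$, so every orbit of $\Lambda$ has $x$ in its closure. By Lemma~\ref{l.linear}, the arcs in $(**)$ stay within distance $O(r\max_{t\le p}a_t)=o(1)$ of the orbit of $x$, which is therefore dense. This proves the first assertion.

Given $y\in\Lambda$, write $y=P(z)$, where $z\in\Omega_j$ and $P\colon\Sigma_x\to\Sigma_{x_t}$ is the holonomy along an initial part of $x_{[0,q]}$ or of $x_{[q,p]}$. The $w$-coordinate of $z$ tends to $w_0$, so $f(z)-z\to e$ and $g(z)-z\to-be$. By Lemma~\ref{l.linear} and since $a_q\to1$, the points $P(f(z))$ and $P(g(z))$ of $\Lambda$ differ from $y$ in $\Sigma_{x_t}$ by
$$ra_t\,(e(x_t)+o(1))\qquad\text{and}\qquad-b\,ra_t\,(e(x_t)+o(1)).$$
As $ra_t\to0$ and $x_t\to y$, the second assertion follows.
\end{proof}

\begin{Claim}\label{c.graph}
The set $\Omega_j$ is contained in the graph $\Gamma$ of a $1$-Lipschitz map $[-2,2]\to F(x)$.
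\end{Claim}

\begin{proof}
By a \emph{graph} we mean the graph of a $1$-Lipschitz map from a compact subinterval of $[-10,10]$ to the unit ball of $F(x)$. For two graphs whose domains meet, let $\Delta(\gamma,\gamma')$ be the uniform distance between the two maps on their common domain. For $h\in\{f,g\}$ and points $v=(u,w)$, $v'=(u',w')$ of the ball of radius $10$,
\begin{equation}\label{e.h}
|h(v)-h(v')-(u-u',0)|\le|v-v'|/100 .
\end{equation}
So $h$ sends graphs to graphs, as long as the images stay in this ball. Moreover,
\begin{equation}\label{e.contract}
\Delta(h\gamma,h\gamma')\le\tfrac12\Delta(\gamma,\gamma')
\end{equation}
whenever both sides are defined. Indeed, suppose that $v\in\gamma$ and $v'\in\gamma'$ have images with the same $u$-coordinate. Then $|u-u'|\le|v-v'|/100$. Some point between $u$ and $u'$ lies in both domains, so $\|w-w'\|\le\Delta(\gamma,\gamma')+|u-u'|$. Hence $|v-v'|\le2\Delta(\gamma,\gamma')$, and~\eqref{e.contract} follows from~\eqref{e.h}.

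Let $\gamma_0$ be the broken line with vertices $g^5(z^0)$, $z^0$, $f^5(z^0)$, and let $\gamma_{n+1}=h_n\gamma_n$. Since $f$ and $g$ commute, we see by induction that $\gamma_n$ is a graph through $z^n$ with endpoints $g^5(z^n)$ and $f^5(z^n)$. Its domain thus contains $[-2,2]$ and is contained in $[-8,8]$. For $h\in\{f,g\}$, commutation and~\eqref{e.contract} give
$$\Delta(\gamma_{n+1},h\gamma_{n+1})=\Delta(h_n\gamma_n,h_nh\gamma_n)\le\tfrac12\Delta(\gamma_n,h\gamma_n).$$
Therefore $\Delta(\gamma_n,\gamma_{n+1})\le2^{1-n}$. Over $[-2,2]$, the graphs $\gamma_n$ converge uniformly to a graph $\Gamma$, which contains $\Omega_j$.
\end{proof}

Fix $j$. By $(**)$ and Claim~\ref{c.graph}, finitely many images of the compact set $\varphi_{[0,\beta]}(\Gamma)$ under the flow cover $\Lambda$. One of them contains a nonempty open subset of $\Lambda$, and by invariance so does $\varphi_{[0,\beta]}(\Gamma)$. Projecting by $\Pi_x$, we get a nonempty open subset $J$ of $\Lambda\cap\Sigma_x$ that is contained in $\Gamma$.

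The set $J$ is locally closed in the arc $\Gamma$. By Claim~\ref{c.minimal}, it accumulates on each of its points from both sides. It follows that $J$ is a union of open subarcs: otherwise a complementary interval would have an endpoint in $J$. So $\varphi_{(0,\beta)}(J)$ is both an open subset of $\Lambda$ and a surface. Every orbit of $\Lambda$ meets it, so $\Lambda$ is a closed connected topological surface.

By the classical theory of Poincar\'e and Kneser, a continuous flow on a closed connected surface whose orbits are all dense is topologically equivalent to an irrational linear flow on $\mathbb T^2$; see~\cite{Kne} and~\cite[Chapter I, Section 4]{HH}. This proves Theorem~\ref{t.torus}.\qed

\section{Proofs of the main theorems}\label{s.main}

We return to the original vector field. For a regular ergodic measure, the Lyapunov exponent along $X$ vanishes, by recurrence. The remaining exponents are those of $\psi$, or equivalently of $\psi^*$, and by domination the smallest of them is carried by $\cN^{cs}$. So the measure has a negative exponent if and only if the exponent of $\psi^*$ along $\cN^{cs}$ is negative.

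\subsection{Proof of Theorem~\ref{t.D}}

If $\Lambda$ is a periodic orbit, the conclusion is assumption 2. Otherwise the reversed field satisfies (A1) and (A2). Since $\Lambda$ is not an irrational torus, Theorem~\ref{t.torus} shows that (A3) fails. So $a_N>2$ on $\Lambda^*$ for some $N$, which is the uniform contraction of $\cN^{cs}$ for the original field.\qed

\subsection{Stable discs}

For completeness, we recall the Lyapunov--Perron construction in our notation. We define $a_t$, $G_k$, $L_k$ as in Section~\ref{s.rescaled}, but for the original field.

\begin{Proposition}\label{p.stable}
Suppose that $\cN^{cs}$ is uniformly contracted. There are $\varepsilon,C>0$ and, for $x\in\Lambda^*$, a $C^1$ map from the $\varepsilon$-ball of $\cN^{cs}(x)$ to $\cN^{cu}(x)$, which vanishes at $0$ together with its derivative and depends continuously on $x$ in the $C^1$ topology. Its graph $\cW_\delta(x)$ over the $\delta$-ball satisfies
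$$P_t(\cW_\delta(x))\subset\cW_{C\delta a_t(x)}(x_t)\qquad\text{for all }t\ge0,$$
whenever $\delta$ is smaller than a uniform constant. Moreover
$$V^s(x)=\varphi_{(-\beta,\beta)}\big(\chi_x(\cW_\delta(x))\big)$$
is a two-dimensional topologically stable disc, tangent to $\cN^{cs}(x)\oplus\RR X(x)$.
\end{Proposition}

\begin{proof}
Now $a_k$ decays exponentially in $k$, and $\|L_{n,k}^{-1}|F\|$ decays exponentially in $k-n$, uniformly in $x$. The maps $H_k=G_k-L_k=(H_k^E,H_k^F)$ vanish to first order at $0$ and have second derivative $O(a_k)$. A sequence $(V_k)_{k\ge0}$ bounded by $2\varepsilon$ is an orbit with $U_0=u$ if and only if, for all $n$,
$$U_n=u+\sum_{k<n}H^E_k(V_k),\qquad W_n=-\sum_{k\ge n}L_{n,k+1}^{-1}H_k^F(V_k).$$
For $\varepsilon$ small and $|u|<\varepsilon$, the right-hand side defines a $C^1$ contraction of the ball of radius $2\varepsilon$ in the space of bounded sequences. Its fixed point is a $C^1$ function of $u$, with $|V_k|\le2|u|$ and $W_0=O(u^2)$. The required map is $u\mapsto W_0$. It is continuous in $x$ for the $C^1$ topology, because each $H_k$ is and the tails of the series are uniformly small.

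If $v\in\cW_\delta(x)$, then $|P_{t+n}(v)|<C\delta\,a_t(x)\,a_n(x_t)$ for all $n\ge0$. The inclusion follows from the uniqueness of the fixed point at $x_t$. Finally $|P_t(v)|$ decays exponentially, so $\theta(t)-t$ converges by~\eqref{e.flight}. Hence each $y\in V^s(x)$ satisfies $d(y_{t+s},x_t)\to0$ for some $s\in\RR$. The other properties of $V^s(x)$ follow from Lemma~\ref{l.box}.
\end{proof}

The curves $\cW_\delta(x)$ form a continuous family of normal stable manifolds in the terminology of~\cite[Section 4]{CY3}, which is the conclusion of Theorems A$'$ and C$'$ there.

\subsection{Proof of Theorem~\ref{t.A}}

By ergodicity, $\mu$-almost every point has $\Lambda$ as its $\alpha$-limit set. Theorem~\ref{t.D} and Proposition~\ref{p.stable} give the disc $V^s(x)$ at every $x\in\Lambda^*$, and $\mu(\Lambda^*)=1$.\qed

\subsection{Proof of Theorem~\ref{t.C}}

By Proposition~\ref{p.stable}, it suffices to show that $\cN^{cs}$ is uniformly contracted. Periodic orbits are proper subsets of $\Lambda$, so they have a negative exponent. If $\Lambda$ is the support of a regular ergodic measure, Theorem~\ref{t.D} applies.

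Otherwise, all regular ergodic measures on $\Lambda$ have a negative exponent along $\cN^{cs}$. By Lemma~\ref{l.sing}, there is $T>0$ such that $\phi=\log a_T$ is less than $-1$ near the singularities. Setting $\phi=-1$ at the singularities gives a bounded upper semicontinuous function on $\Lambda$. Its integral is negative for every ergodic measure, hence for every invariant probability measure.

If $\cN^{cs}$ were not uniformly contracted, there would be, for each $t>0$, a point $x\in\Lambda^*$ with $a_t(x)\ge1/2$. The integrals
$$\int_0^t\phi(x_s)\,ds=T\log a_t(x)+O(1)$$
would then be bounded below. A limit as $t\to\infty$ of the normalized time averages along these orbit arcs would be an invariant measure with $\int\phi\ge0$, a contradiction.\qed

\begin{thebibliography}{LGW}

\bibitem[Aa]{Aar} J. Aaronson, \emph{An introduction to infinite ergodic theory}. Math. Surveys Monogr. 50, Amer. Math. Soc., 1997.

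\bibitem[ARH]{ARH} A. Arroyo and F. Rodriguez Hertz, Homoclinic bifurcations and uniform hyperbolicity for three-dimensional flows. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 20} (2003), 805--841.

\bibitem[Cr]{Cro} S. Crovisier, Dynamics of $C^1$-diffeomorphisms: global description and prospects for classification. \emph{Proceedings of the ICM}, Seoul, 2014. arXiv:1405.0305.

\bibitem[CY1]{CY1} S. Crovisier and D. Yang, Homoclinic tangencies and singular hyperbolicity for three-dimensional vector fields. arXiv:1702.05994.

\bibitem[CY2]{CY2} S. Crovisier and D. Yang, On the nonlinear Poincar\'e flow. arXiv:2311.13306.

\bibitem[CY3]{CY3} S. Crovisier and D. Yang, Topologically stable manifolds for index-$1$ singular dominated splittings. arXiv:2505.06942.

\bibitem[CS]{CS} K. Cunha and D. Smania, Renormalization for piecewise smooth homeomorphisms on the circle. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 30} (2013), 441--462.

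\bibitem[DY]{DY} R. Douady and J.-C. Yoccoz, Nombre de rotation des diff\'eomorphismes du cercle et mesures automorphes. \emph{Regul. Chaotic Dyn.} {\bf 4} (1999), no. 4.

\bibitem[GY]{GY} S. Gan and D. Yang, Morse--Smale systems and horseshoes for three dimensional singular flows. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 51} (2018), 39--112.

\bibitem[HH]{HH} G. Hector and U. Hirsch, \emph{Introduction to the geometry of foliations, Part A}. Vieweg, 1981.

\bibitem[He]{Her} M. Herman, Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations. \emph{Publ. Math. IH\'ES} {\bf 49} (1979), 5--233.

\bibitem[Hu]{Hur} W. Hurewicz, Ergodic theorem without invariant measure. \emph{Ann. of Math.} {\bf 45} (1944), 192--206.

\bibitem[KS]{KS} K. Khanin and Ya. Sinai, A new proof of M. Herman's theorem. \emph{Comm. Math. Phys.} {\bf 112} (1987), 89--101.

\bibitem[Kn]{Kne} H. Kneser, Regul\"are Kurvenscharen auf den Ringfl\"achen. \emph{Math. Ann.} {\bf 91} (1924), 135--154.

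\bibitem[LGW]{LGW} M. Li, S. Gan and L. Wen, Robustly transitive singular sets via approach of an extended linear Poincar\'e flow. \emph{Discrete Contin. Dyn. Syst.} {\bf 13} (2005), 239--269.

\bibitem[Li]{Liao} S. Liao, On $(\eta,d)$-contractible orbits of vector fields. \emph{Systems Sci. Math. Sci.} {\bf 2} (1989), 193--227.

\bibitem[Ma]{Man} R. Ma\~n\'e, Hyperbolicity, sinks and measure in one-dimensional dynamics. \emph{Comm. Math. Phys.} {\bf 100} (1985), 495--524.

\bibitem[NT]{NT} A. Navas and M. Triestino, On the invariant distributions of $C^2$ circle diffeomorphisms of irrational rotation number. \emph{Math. Z.} {\bf 274} (2013), 315--321.

\bibitem[PS]{PS} E. Pujals and M. Sambarino, Homoclinic tangencies and hyperbolicity for surface diffeomorphisms. \emph{Ann. of Math.} {\bf 151} (2000), 961--1023.

\bibitem[Sc]{Sch} A. J. Schwartz, A generalization of a Poincar\'e--Bendixson theorem to closed two-dimensional manifolds. \emph{Amer. J. Math.} {\bf 85} (1963), 453--458.

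\bibitem[Su]{Sul} D. Sullivan, Conformal dynamical systems. In \emph{Geometric dynamics}, Lecture Notes in Math. 1007, Springer, 1983, 725--752.

\end{thebibliography}

\end{document}
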